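\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof for the perfect conductivity problem]{A short proof of the gradient estimate for perfect conductors with partially flat boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ju, Li and Xu estimated the electric field between two nearly touching convex perfect conductors and showed that it stays bounded when the conductors face each other along a flat piece. We give a short proof of their estimate in all dimensions. We truncate the solution at the potentials of the two conductors. The truncated function is a test function that bounds the potential difference, and the part cut off is exponentially small in the gap by the mean value inequality. The argument also covers elliptic equations of divergence form.
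\end{abstract}

\maketitle

\section{Introduction and main results}

This paper gives a simpler proof of the main theorem of Ju, Li and Xu \cite{jlx} on the electric field between two adjacent perfect conductors. The question comes from high-contrast composite materials, where the field can concentrate in the thin gap between two fibers. If the fibers are at distance $\varepsilon$ and are strictly convex, the field generically blows up as $\varepsilon\to0$. The theorem of \cite{jlx} measures how a flat piece of the gap suppresses this blowup.

In dimension two, the rate $\varepsilon^{-1/2}$ for strictly convex inclusions was established in \cite{akl,aklll,y}. Bao, Li and Yin \cite{bly} found the rates in all dimensions. They write the solution as a combination of three harmonic functions and obtain the difference of the two potentials from a $2\times2$ linear system, whose coefficients must be estimated from both sides. Sherman and Weinkove \cite{sw} carried this scheme over to gaps with arbitrary vanishing orders. To reach a pointwise bound for partially flat inclusions, Ju, Li and Xu combined it with explicit approximate solutions, an iteration of local energy estimates in three regimes, and an ellipsoid approximating the flat piece; see also Chen, Li and Xu \cite{clx}. A second route was developed for the $p$-Laplacian by Dong, Yang and Zhu \cite{dyz} and adapted to flat pieces by Dong and Xu \cite{dx}. It gives asymptotics as well, and uses an energy iteration, a H\"older estimate of the gradient in the gap, and the limit problem at $\varepsilon=0$.

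The proof below needs no auxiliary boundary value problem, linear system, local energy estimate or limit problem. Its tools are Green's formula, the mean value inequality, and the textbook gradient estimate near a single smooth boundary.

We first describe the domain. Write $x=(x',x_n)\in\mathbb R^n$, $n\ge2$, and let $B'_r$ be the ball of radius $r$ about $0'$ in $\mathbb R^{n-1}$. Let $D$ be a bounded domain with $C^{2,\alpha}$ boundary. Let $D_1^0\subset\{x_n>0\}$ and $D_2\subset\{x_n<0\}$ be convex subdomains with $C^{1,1}$ boundaries such that
\[
\partial D_1^0\cap\partial D_2=\Sigma'\times\{0\},\qquad 0'\in\Sigma'.
\]
The compact set $\Sigma'$ may be a single point, and $|\Sigma'|$ is its $(n-1)$-dimensional measure. For $0<\varepsilon<1/2$ put
\[
D_1:=D_1^0+(0',\varepsilon),\qquad \Omega:=D\setminus\overline{D_1\cup D_2},\qquad d(x'):=\dist(x',\Sigma').
\]
The narrow region is
\[
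\Omega_{R_1}:=\{x:\ |x'|<R_1,\ h_2(x')<x_n<\varepsilon+h_1(x')\}\subset\Omega,
\]
with its top on $\partial D_1$ and its bottom on $\partial D_2$. We assume that, for some $\kappa\ge1$,
\begin{equation}\label{h}
\kappa^{-1}d^2\le h_1-h_2\le\kappa d^2,\qquad |\nabla h_1|,\,|\nabla h_2|\le\kappa\qquad\text{in }B'_{R_1}.
\end{equation}
We fix $r_0>0$, independent of $\varepsilon$, such that
\begin{equation}\label{r0}
\dist(D_1\cup D_2,\partial D)\ge r_0,\qquad \Sigma'\subset B'_{R_1-r_0},
\end{equation}
and such that each point of $\partial D_i$ lies on the boundary of a ball of radius $r_0$ contained in $D_i$. The letters $C$ and $c$ denote positive \emph{universal constants}. They depend only on $n,\kappa,R_1,r_0,D$ and a bound for the $C^{1,1}$ norms of $\partial D_1$ and $\partial D_2$, and not on $\varepsilon$ or $|\Sigma'|$.

Given $\varphi\in C^2(\partial D)$, the perfect conductivity problem is
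\begin{equation}\label{P}
\begin{cases}
\Delta u=0&\text{in }\Omega,\\
u=C_i&\text{on }\overline{D_i},\ i=1,2,\\
\int_{\partial D_i}\partial_\nu u=0,&i=1,2,\\
u=\varphi&\text{on }\partial D.
\end{cases}
\end{equation}
The constants $C_1,C_2$ are part of the unknown, and $\partial_\nu u$ is the outer normal derivative, computed from $\Omega$. Set
\[
\rho_n(\varepsilon):=
\begin{cases}
\sqrt\varepsilon,&n=2,\\
\varepsilon|\ln\varepsilon|,&n=3,\\
\varepsilon,&n\ge4.
\end{cases}
\]

\begin{theorem}\label{thm1}
Under the assumptions above, let $u\in H^1(D)\cap C^1(\overline\Omega)$ solve \eqref{P}. Then for $x\in\Omega_{R_1}$,
\begin{equation}\label{in}
|\nabla u(x)|\le C\left(\frac{\varepsilon}{|\Sigma'|+\rho_n(\varepsilon)}\,\frac1{\varepsilon+d^2(x')}+e^{-c/\sqrt{\varepsilon+d^2(x')}}\right)\|\varphi\|_{C^2(\partial D)},
\end{equation}
and
\begin{equation}\label{out}
\|\nabla u\|_{L^\infty(\Omega\setminus\Omega_{R_1})}\le C\|\varphi\|_{C^2(\partial D)}.
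\end{equation}
In particular, $\nabla u$ is bounded independently of $\varepsilon$ when $|\Sigma'|>0$.
\end{theorem}

\begin{remark}\label{rem1}
Theorem 1.1 of \cite{jlx} is printed without the second term in \eqref{in}, but the proof there ends with the additional term $C\|\varphi\|_{C^2(\partial D)}$. Since the exponential is at most $1$, \eqref{in} implies the estimate proved there. It also implies the printed estimate in all of $\Omega_{R_1}$ if $n\ge4$ and $|\Sigma'|=0$, and in every case on the set $\{d(x')\le c/|\ln\varepsilon|\}$, which contains the flat part. If $n\le3$ or $|\Sigma'|>0$, the printed estimate is false on the whole of $\Omega_{R_1}$, so some additional term is necessary. These statements are proved in Remark \ref{rem2}.
\end{remark}

\begin{remark}
Our hypotheses contain those of \cite{jlx}. There $h_1,h_2\in C^{2,\alpha}$ vanish to first order on $\Sigma'$, and $\nabla^2(h_1-h_2)\ge\kappa_0I$ outside $\Sigma'$. Taylor's formula on the segment from $x'$ to its nearest point in $\Sigma'$ then gives \eqref{h}. The margin between $\Sigma'$ and $\partial B'_{R_1}$ in \eqref{r0} is also used there, in the bounds outside $\Omega_{R_1/2}$. We work with $C^{1,1}$ boundaries because a continuous Hessian cannot vanish in the interior of $\Sigma'$ and be at least $\kappa_0I$ outside it. Condition \eqref{h} does allow flat pieces: take $R_1<1$, any compact convex $\Sigma'\subset B'_{R_1}$ containing $0'$, and the open $1$-neighborhoods of $\Sigma'\times\{\pm1\}$ as inclusions.
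\end{remark}

The proof also gives the extension \cite[Theorem 1.6]{jlx} to variable coefficients. Let $A\in C^\alpha(\overline\Omega)$ be a symmetric matrix function with $\lambda I\le A\le\Lambda I$, where $\lambda>0$.

\begin{theorem}\label{thm2}
Replace $\Delta u$ by $\operatorname{div}(A\nabla u)$ and $\partial_\nu u$ by $A\nabla u\cdot\nu$ in \eqref{P}. Then Theorem \ref{thm1} remains true, with constants depending also on $\lambda,\Lambda,\alpha$ and $\|A\|_{C^\alpha(\overline\Omega)}$.
\end{theorem}

The individual ingredients have precedents. Testing an equation with a truncation of its solution goes back to Stampacchia \cite{s}, and an energy bound linear in the height of the truncation is basic in the theory of equations with measure data \cite{bg}. The lower bound for the energy along vertical segments appears in \cite{bly,sw}. The reduction of the gradient bound to $|C_1-C_2|$ is due to \cite{bly}; its pointwise form with an exponential remainder is \cite[Proposition 2.2]{dyz}, which builds on \cite{llby}, and the remainder for flat pieces is in \cite{dx}. Our proof of the decay is a simple case of the growth lemma of Landis \cite{l}. The contribution of this paper is the observation that one truncation of $u$ yields both the potential difference and the decay.

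Theorem \ref{thm1} is proved in Section \ref{sec2}, which ends with a note on other orders of contact. Section \ref{sec3} contains the changes needed for Theorem \ref{thm2}.

\section{Proof of Theorem \ref{thm1}}\label{sec2}

By linearity we may assume that $\|\varphi\|_{C^2(\partial D)}\le1$ and $J:=C_1-C_2\ge0$. Define on $\overline D$
\begin{equation}\label{Tw}
T:=\min\{\max\{u,C_2\},C_1\},\qquad w:=|u-T|=\max\{u-C_1,\ C_2-u,\ 0\}.
\end{equation}
Thus $T=C_i$ and $w=0$ on $\overline{D_i}$, and $|u-C_i|\le J+w$ for $i=1,2$. We shall use $T$ to estimate $J$, and then show that $w$ is small in the gap.

\subsection{Outline of the proof of Theorem \ref{thm1}}

If $\psi$ is Lipschitz on $\overline D$ and constant on each $D_i$, then Green's formula and the third line of \eqref{P} give
\begin{equation}\label{green}
\int_\Omega\nabla u\cdot\nabla\psi=\int_{\partial D}\psi\,\partial_\nu u.
\end{equation}
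For $\psi=(\pm u-1)_+$, which vanishes on $\partial D$, this reads $\int_D|\nabla\psi|^2=0$, so $\psi=0$. Hence
\begin{equation}\label{max}
|u|\le1,\qquad J\le2,\qquad w\le2.
\end{equation}

We use the classical gradient estimate near one boundary; see \cite[Theorem 8.32 and Corollary 8.36]{gt}, applied after scaling. Let $x\in\overline\Omega$, and let $v$ be $C^1$ up to the boundary in question.
\begin{enumerate}
\item[(a)] If $v$ is harmonic in $D\cap B_{r_0/2}(x)$ and $v=\varphi$ on $\partial D\cap B_{r_0/2}(x)$, then $|\nabla v(x)|\le C(\sup|v|+\|\varphi\|_{C^2(\partial D)})$.
\item[(b)] If $0<r\le r_0$, $v$ is harmonic in $B_r(x)\setminus\overline{D_i}$ and $v=0$ on $\partial D_i\cap B_r(x)$, then $|\nabla v(x)|\le Cr^{-1}\sup|v|$.
\end{enumerate}
By (a) and \eqref{max},
\begin{equation}\label{outer}
|\nabla u(x)|\le C\qquad\text{if }\dist(x,\partial D)\le r_0/2.
\end{equation}
Next let
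\[
\sigma(x):=\dist(x,D_1)+\dist(x,D_2).
\]
A ball $B_r(x)$ with $r\le\sigma(x)/2$ misses one of the inclusions. Applying (b) to $u-C_i$, where $D_i$ is the other one, we get
\begin{equation}\label{local}
|\nabla u(x)|\le\frac Cr\Big(J+\sup_{B_r(x)}w\Big)\qquad\text{if }0<r\le\tfrac12\min\{\sigma(x),r_0\}\text{ and }B_r(x)\subset D.
\end{equation}

In the narrow region we write
\[
\delta(x'):=\varepsilon+h_1(x')-h_2(x'),\qquad \ell(x'):=\sqrt{\varepsilon+d^2(x')}.
\]
The function $\ell$ is $1$-Lipschitz and bounded by $C$. By \eqref{h},
\begin{equation}\label{delta}
\kappa^{-1}\ell^2(x')\le\delta(x')\le\kappa\ell^2(x'),\qquad\sigma(x)\le\delta(x'),\qquad x\in\Omega_{R_1}.
\end{equation}
The following elementary lemma says that the inclusions are close only in $\Omega_{R_1}$, where $\sigma$ is comparable to $\delta$. It is the only place where convexity is used.

\begin{lemma}\label{geom}
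There is a universal $r_1\in(0,r_0/6]$ such that, if $x\in\Omega$ and $\sigma(x)<3r_1$, then $x\in\Omega_{R_1}$ and $\delta(x')\le2\kappa\sigma(x)$.
\end{lemma}

The two terms in \eqref{local} are estimated as follows.

\begin{prop}\label{prop1}
$J\le C\varepsilon/(|\Sigma'|+\rho_n(\varepsilon))$.
\end{prop}

\begin{prop}\label{prop2}
If $x\in\Omega$ and $\sigma(x)<r_1$, then $w\le Ce^{-c/\ell(x')}$ in $B_{\sigma(x)}(x)$.
\end{prop}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Let $x\in\Omega$. Suppose first that $\sigma(x)\ge r_1$. Then $|\nabla u(x)|\le C$, either by \eqref{outer}, or by \eqref{max} and \eqref{local} with $r=r_1/2$. By Lemma \ref{geom} this proves \eqref{out}. It also proves \eqref{in} if $x\in\Omega_{R_1}$, because then $\ell^2(x')\ge r_1/\kappa$ by \eqref{delta}, and the exponential term is bounded below.

Suppose now that $\sigma(x)<r_1$. By Lemma \ref{geom} and \eqref{delta}, $x\in\Omega_{R_1}$ and $\sigma(x)\ge c\ell^2$, where $\ell=\ell(x')$. The ball of radius $r=\sigma(x)/2$ about $x$ lies in $D$ by \eqref{r0}. So \eqref{local} and the two propositions give
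\[
|\nabla u(x)|\le\frac C{\ell^2}\left(\frac{\varepsilon}{|\Sigma'|+\rho_n(\varepsilon)}+e^{-c/\ell}\right).
\]
Since $\ell^{-2}e^{-c/\ell}\le Ce^{-c/(2\ell)}$, this is \eqref{in}.
\end{proof}

\begin{remark}\label{rem2}
We verify the claims of Remark \ref{rem1}. If $n\ge4$ and $|\Sigma'|=0$, the first term in \eqref{in} is $\ell^{-2}\ge1/C$, and it absorbs the second. In all cases the first term is at least $\varepsilon/C$. With $c$ as in \eqref{in}, it therefore absorbs the second wherever $\sqrt2\,d(x')\le c/|\ln\varepsilon|$, since there
\[
e^{-c/\ell}\le\max\{e^{-c/\sqrt{2\varepsilon}},\varepsilon\}\le C\varepsilon.
\]

Now let $n\le3$ or $|\Sigma'|>0$, so that $\varepsilon/(|\Sigma'|+\rho_n(\varepsilon))\to0$ as $\varepsilon\to0$. Take $D$ to be a large ball about the origin, so that $\Omega^0:=D\setminus\overline{D_1^0\cup D_2}$ is connected. By \eqref{max} and \eqref{outer}, along a sequence $\varepsilon\to0$ the solutions converge in $C^1_{\rm loc}(\Omega^0)$ to a harmonic function $u_0$ with $u_0=\varphi$ on $\partial D$. If \eqref{in} held without its second term, $\nabla u_0$ would vanish on the nonempty open set $\{|x'|<R_1,\ h_2(x')<x_n<h_1(x')\}$. Then $u_0$ would be constant by analyticity. So that estimate fails for every nonconstant $\varphi$, already for two unit disks.
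\end{remark}

\subsection{Proof of Proposition \ref{prop1}}

Take $\psi=T-C_2$ in \eqref{green}. We have $0\le\psi\le J$ and $\nabla u\cdot\nabla\psi=|\nabla\psi|^2$ almost everywhere. Hence, by \eqref{outer},
\[
\int_\Omega|\nabla\psi|^2=\int_{\partial D}\psi\,\partial_\nu u\le CJ.
\]
On the vertical segment of $\Omega_{R_1}$ above $x'$, which has length $\delta(x')$, the function $\psi$ goes from $0$ to $J$. By the Cauchy--Schwarz inequality, the integral of $|\partial_{x_n}\psi|^2$ over this segment is at least $J^2/\delta(x')$. Therefore
\begin{equation}\label{key}
J^2I\le CJ,\qquad\text{where}\quad I:=\int_{B'_{R_1}}\frac{dx'}{\delta(x')}.
\end{equation}
Since $\delta=\varepsilon$ on $\Sigma'$, we have $I\ge|\Sigma'|/\varepsilon$. Since $d(x')\le|x'|$, we also have
\[
I\ge c\int_0^{R_1}\frac{s^{n-2}}{\varepsilon+s^2}\,ds\ge\frac{c\rho_n(\varepsilon)}{\varepsilon}.
\]
Indeed, the integral equals $\varepsilon^{-1/2}\arctan(R_1/\sqrt\varepsilon)$ if $n=2$, equals $\frac12\ln(1+R_1^2/\varepsilon)$ if $n=3$, and is at least $c$ if $n\ge4$. Averaging the two lower bounds for $I$ and using \eqref{key} proves the proposition.\qed

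\subsection{Proof of Proposition \ref{prop2}}

The function $w$ is subharmonic in all of $D$. Indeed, it is continuous, in $\Omega$ it is a maximum of harmonic functions, and on $\overline{D_1\cup D_2}$ it takes its minimum value $0$.

Write $\ell=\ell(x')$ and $\tau=\min\{\ell,r_1\}\ge c\ell$. The ball $B=B_\tau(x)$ lies in $D$, and $\sigma<3r_1$ in $B$. So $\Omega\cap B\subset\Omega_{R_1}$ by Lemma \ref{geom}. Moreover $\ell(y')\le2\ell$ for $y\in B$. By \eqref{delta}, every vertical line meets $\Omega\cap B$ in a set of length at most $4\kappa\ell^2$. Put
\[
t:=K\ell^2,\qquad K:=8\kappa|B_1'|/|B_1|\ge\kappa.
\]
Then every ball $B_t(y)\subset B$ satisfies
\begin{equation}\label{vol}
|B_t(y)\cap\Omega|\le4\kappa\ell^2|B_1'|\,t^{n-1}=\tfrac12|B_t(y)|.
\end{equation}
As $w$ vanishes outside $\Omega$, the mean value inequality gives
\begin{equation}\label{half}
w(y)\le\tfrac12\sup_{B_t(y)}w.
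\end{equation}
Thus $\sup_{B_{jt}(x)}w\le\frac12\sup_{B_{(j+1)t}(x)}w$ for $1\le j<k:=\lfloor\tau/t\rfloor$. Since $w\le2$, and $\sigma(x)\le t$ by \eqref{delta}, we obtain
\[
\sup_{B_{\sigma(x)}(x)}w\le2^{2-k}\le8\cdot2^{-\tau/t},
\]
which is trivially true also when $k=0$. Finally, $\tau/t\ge c/\ell$.\qed

\subsection{Proof of Lemma \ref{geom}}

Let $r_1=\min\{r_0/6,\ r_0^2/(24\kappa^2)\}$ and $\sigma=\sigma(x)<3r_1$. Choose $y\in\overline{D_1}$ and $z\in\overline{D_2}$ with $|x-y|+|x-z|=\sigma$. Since $y_n\ge\varepsilon$ and $z_n\le0$, we have $|x_n|\le\sigma<r_0/2$.

Let $\theta$ be the largest number in $(0,1]$ with $|\theta x'|\le R_1-r_0/2$. Then $\theta y',\theta z'\in B'_{R_1}$. By convexity, $\overline{D_1}$ contains $\theta y+(1-\theta)(0',\varepsilon)$ and $\overline{D_2}$ contains $\theta z$. Hence $\varepsilon+h_1(\theta y')\le y_n$ and $h_2(\theta z')\ge z_n$. The gradient bound in \eqref{h} now gives
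\[
\delta(\theta x')\le y_n-z_n+\kappa\sigma\le2\kappa\sigma,\qquad\text{so}\qquad d^2(\theta x')\le2\kappa^2\sigma<r_0^2/4.
\]
By \eqref{r0}, $|\theta x'|<R_1-r_0/2$, which forces $\theta=1$. Thus $|x'|<R_1$, $\delta(x')\le2\kappa\sigma$, and $|x'-p'|<r_0/2$ for some $p'\in\Sigma'$.

The interior balls of radius $r_0$ at $(p',\varepsilon)\in\partial D_1$ and $(p',0)\in\partial D_2$ have centers $(p',\varepsilon+r_0)$ and $(p',-r_0)$. So $(x',\varepsilon+r_0)\in D_1$ and $(x',-r_0)\in D_2$. Since $|x_n|<r_0$ and $x\notin\overline{D_1\cup D_2}$, convexity gives $h_2(x')<x_n<\varepsilon+h_1(x')$.\qed

\subsection{More general $D_1$ and $D_2$}

Suppose, as in \cite[Subsection 2.4]{jlx}, that $d^2$ in \eqref{h} is replaced by $d^m$ with $m\ge2$. The function $\ell=(\varepsilon+d^m)^{1/m}$ is again $1$-Lipschitz. The proof goes through with $\ell^m$ in place of $\ell^2$, with $2^m\kappa$ in place of $4\kappa$ in \eqref{vol}, and with $K$ and $r_1$ adjusted accordingly. It gives \eqref{out} and
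\[
|\nabla u(x)|\le C\left(\frac{\varepsilon}{|\Sigma'|+\rho_n^m(\varepsilon)}\,\frac1{\varepsilon+d^m(x')}+e^{-c/\ell^{m-1}(x')}\right)\|\varphi\|_{C^2(\partial D)}
\]
in $\Omega_{R_1}$, with constants depending also on $m$. Here
\[
\rho_n^m(\varepsilon):=\varepsilon\int_0^{R_1}\frac{s^{n-2}}{\varepsilon+s^m}\,ds,
\]
which is comparable to $\varepsilon^{(n-1)/m}$, $\varepsilon|\ln\varepsilon|$ or $\varepsilon$ according as $m>n-1$, $m=n-1$ or $m<n-1$.

\section{Proof of Theorem \ref{thm2}}\label{sec3}

Identity \eqref{green} holds with $A\nabla u$ in place of $\nabla u$, and the results quoted for (a) and (b) are stated in \cite{gt} for H\"older coefficients. For the truncations used above, $A\nabla u\cdot\nabla\psi\ge\lambda|\nabla\psi|^2$. So \eqref{max}--\eqref{local} and Proposition \ref{prop1} follow as before, and only \eqref{half} needs a new justification.

Extend $A$ by $\lambda I$ in the inclusions. Write $w=w_1+w_2$, where $w_1=(u-C_1)_+$ and $w_2=(C_2-u)_+$ both vanish on $D_1\cup D_2$. For $0\le\zeta\in C_c^\infty(D)$ and $s>0$, the test function $\psi=\zeta\min\{w_i/s,1\}$ gives
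\[
\int_D\min\{w_i/s,1\}\,A\nabla w_i\cdot\nabla\zeta\le0.
\]
Letting $s\to0$, we see that $w_1$, $w_2$, and hence $w$, are weak subsolutions in $D$. The local maximum principle \cite[Theorem 8.17]{gt} states that such a nonnegative subsolution satisfies
\[
\sup_{B_{t/2}(y)}w\le C(n,\Lambda/\lambda)\,t^{-n/2}\|w\|_{L^2(B_t(y))}\qquad\text{if }B_t(y)\subset D.
\]
With $t=K\ell^2$ and $K\ge\kappa$ arbitrary, the inequality in \eqref{vol} gives $|B_t(y)\cap\Omega|\le CK^{-1}|B_t(y)|$. Therefore $w(y)\le CK^{-1/2}\sup_{B_t(y)}w$, which is \eqref{half} once $K$ is large. The rest of the proof is unchanged.\qed

\end{document}
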